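\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\Area}{Area}

\title{Short sweepouts of surfaces from a distance function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Liokumovich's theorem that a closed Riemannian surface $M$ of genus $g$ has a $k$-sweepout by cycles of mass at most $C\max\{\sqrt k,\sqrt g\}\sqrt{\Area(M)}$. The surface is cut only along circles about one point, geodesics issuing from that point, and very short arcs. No conformal geometry is used, and the constant improves from $1600$ to $39$.
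\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian surface, and write $Z_1^0$ for the space of null-homologous mod 2 flat 1-cycles in $M$, with the flat topology. By Almgren's theorem \cite{Almgren} this space has the weak homotopy type of $\RP^\infty$. A continuous map $\RP^k\to Z_1^0$ is called a \emph{$k$-sweepout} if it sends the fundamental class to the generator of $H_k(Z_1^0,\Z_2)\cong\Z_2$.

We prove the following.

\begin{theorem}\label{main}
Let $M$ be a closed connected Riemannian surface of genus $g$, and let $b=\dim H_1(M,\Z_2)$. For every $k\geq1$ there is a $k$-sweepout of $M$ all of whose cycles have mass at most
\[
\big(3\sqrt b+33\sqrt k\big)\sqrt{\Area(M)}\ \leq\ 39\max\{\sqrt k,\sqrt g\}\sqrt{\Area(M)}.
\]
\end{theorem}

The surface need not be orientable. The second inequality uses only $b\leq 2g+1$, which holds under each of the usual conventions for the genus.

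With the constant $1600$ in place of $39$, this theorem is due to Liokumovich \cite{Lio16}, who also explains why the dependence on $k$ and $g$ is sharp. The case $k=1$ was proved earlier by Balacheff and Sabourau \cite{BS}; see also \cite{Lio14,GL}. The proof in \cite{Lio16} uses uniformization, Buser's tessellation of hyperbolic surfaces, the length-area method, covering estimates in the hyperbolic plane, and Guth's sweepouts of plane domains. Wang \cite{Wang} extended the result to all dimensions, again by way of a conformal metric and the length-area method. None of these tools appears below. Apart from basic facts about flat chains, we need the coarea inequality and linear algebra over $\Z_2$.

Our method comes from graph theory. Lipton and Tarjan \cite{LT} separate a planar graph by levels of a breadth-first search together with two branches of the search tree. Separator and planarization theorems for graphs of genus $g$ were developed in \cite{GHT,DV,AD,Eppstein}. Propositions \ref{topology} and \ref{cut} are Riemannian counterparts of these results, and the closest source is \cite[Section~5]{Eppstein}. We prove them directly. The homology basis in Section \ref{sec:topology} is a greedy one, as in \cite{EW}. Lemma \ref{geodesics} is a variant of Gromov's filling argument \cite{Gromov83}, which was used to divide spheres in \cite{BS}; Papasoglu \cite{Papasoglu} divided spheres by another method. Repeated subdivision with a geometric series of costs appears in \cite{BS,Lio14,Lio16,Wang}. The passage from one function to a $k$-sweepout by means of polynomials goes back to Gromov and Guth \cite{Gromov88,Guth}, and we use it in the form given by Marques and Neves \cite{MN}.

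What we add is a homological form of the separator argument, which needs no regularity of the pieces or of the cut locus. This allows the subdivision to continue forever, so that small regions require no separate treatment. The resulting cycles are boundaries of sets of finite perimeter. The theorem does not ask for them to be piecewise smooth, and we do not claim that they are.

\section{Outline of the proof}

Suppose $M$ has area $1$, and let $f$ be the distance from a point $p$. There are two cheap ways to cut. A suitable family of level sets of $f$, spaced $r$ apart, has length at most $a/r$ inside a given region of area $a$. A minimizing geodesic from $p$ has length at most $r$ between two consecutive levels of the family.

We first take $r\sim1/\sqrt b$ and cut along such levels. We also choose $b$ loops generating the homology of $M$, each made of two geodesics and a short arc, and cut each loop only in the highest band that it reaches. The total cost is $\sim\sqrt b$, and the genus plays no further role.

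In each remaining region, two geodesics and a short arc suffice to divide the area in a ratio no worse than $1:2$. If the region has area $a$ and we first cut it along levels spaced $\sim\sqrt a$ apart, the whole division costs $\sim\sqrt a$. Repeating this indefinitely gives a tree of pieces. We match the pieces with nested subintervals of $(0,1)$ and obtain a measurable function $u:M\to[0,1]$. The sweepout consists of the boundaries of the sets $\{P\circ u<0\}$, where $P$ is a polynomial of degree at most $k$. The cut of a piece contributes to this boundary only if the interval of the piece contains a root of $P$. Two geometric series bound the total length of these cuts by $\sim\sqrt k$.

Section \ref{sec:prelim} collects standard facts. Section \ref{sec:topology} removes the topology, Section \ref{sec:cuts} divides the remaining regions, and Section \ref{sec:proof} builds the sweepout.

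\section{Preliminaries}\label{sec:prelim}

We write $|E|$ for area and $l$ for one-dimensional Hausdorff measure. Sets of finite length have zero area. A \emph{domain} is a non-empty connected open subset of $M$.

All chains have coefficients in $\Z_2$; see \cite{Federer,Fleming}. A flat 2-chain in $M$ is a measurable set, taken up to null sets, and addition is symmetric difference. A piecewise smooth 1-cycle that is zero in $H_1(M,\Z_2)$ is the boundary of such a set. The mass of $\partial E$ is the perimeter of $E$. We use three standard facts.
\begin{enumerate}[(F1)]
\item If a domain $W$ is disjoint from $\spt\partial E$, then $E$ contains almost all or almost none of $W$ (the constancy theorem).
\item $\mass(\partial E)\leq l(\spt\partial E)$ (see \cite[4.5.6 and 4.5.11]{Federer}).
\item If $|E_j+E|\to0$, then $\partial E_j\to\partial E$ in the flat topology, and $\mass(\partial E)\leq\liminf\mass(\partial E_j)$.
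\end{enumerate}

We also recall how Almgren's isomorphism detects a non-contractible loop in $Z_1^0$ \cite{Almgren,MN}. Subdivide the loop finely and join consecutive cycles by 2-chains of small area. These chains add up to $0$ or to $M$, and the loop is non-contractible exactly when the sum is $M$. This gives the usual criterion for a sweepout.

\begin{lemma}\label{criterion}
Let $E_P\subset M$, $P\in S^k$, be measurable sets that depend continuously on $P$ for the distance $|E+E'|$, and suppose $E_{-P}=M+E_P$. Then $[P]\mapsto\partial E_P$ is a $k$-sweepout.
\end{lemma}

\begin{proof}
The map $\Phi([P])=\partial E_P$ is well defined on $\RP^k$ and is continuous by (F3). For a fine subdivision $P_0,\dots,P_m=-P_0$ of half a great circle, the small chains $E_{P_i}+E_{P_{i+1}}$ add up to $M$. So $\Phi$ is non-trivial on $\pi_1$, and the generator $\alpha$ of $H^1(Z_1^0,\Z_2)$ pulls back to the generator of $H^1(\RP^k,\Z_2)$. Hence $\Phi^*(\alpha^k)\neq0$, and $\Phi_*[\RP^k]\neq0$.
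\end{proof}

Fix $p\in M$, and put $f(x)=d(p,x)$ and $B_t=\{f<t\}$. For each $x\in M$ fix a minimizing geodesic $\gamma_x$ from $p$ to $x$. Since $f$ is arclength along $\gamma_x$, we have $\gamma_x\subset B_t$ whenever $x\in B_t$, and
\begin{equation}\label{vertical}
l\big(\gamma_x\cap f^{-1}(I)\big)\leq \text{length of }I\qquad\text{for every interval }I.
\end{equation}

\begin{lemma}\label{levels}
Let $\Omega$ be a domain and $r>0$. For all $\tau$ in a subset of $[0,r)$ of positive measure,
\[
l\big(\Omega\cap f^{-1}(\tau+r\Z)\big)\leq|\Omega|/r.
\]
\end{lemma}

\begin{proof}
The function $f$ is 1-Lipschitz. By the coarea inequality, the integral of the left side over $\tau\in[0,r)$ is at most $|\Omega|$.
\end{proof}

\section{Removing the topology}\label{sec:topology}

In this section and the next, cycles are piecewise smooth.

\begin{definition}
A domain $\Omega$ is \emph{admissible} if there is a $t$ such that $\overline\Omega\subset B_t$ and every 1-cycle in $B_t$ is homologous in $M$ to a cycle disjoint from $\Omega$.
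\end{definition}

A subdomain of an admissible domain is admissible, with the same $t$.

\begin{proposition}\label{topology}
There is a closed set $\Gamma\subset M$ with $l(\Gamma)\leq3\sqrt{b|M|}$ such that every component of $M\setminus\Gamma$ is admissible.
\end{proposition}

\begin{proof}
If $b=0$, take $\Gamma=\emptyset$. Suppose $b>0$. Let $H_t\subset H_1(M,\Z_2)$ consist of the classes of cycles in $B_t$. These subspaces increase with $t$ from $0$ to the whole space. Call $t$ a \emph{jump} if $H_s\neq H_t$ for all $s>t$; there are at most $b$ jumps. Put $r=\sqrt{|M|/(2b)}$. By Lemma \ref{levels} we can choose levels $t_n=\tau+nr$, $n\in\Z$, none of them a jump, with $\sum_n l(f^{-1}(t_n))\leq|M|/r$.

Fix $\epsilon>0$, and consider loops of the form $\gamma_x+e+\gamma_y$, where $e$ is an arc from $x$ to $y$ of length at most $\epsilon$. A closed curve in $B_t$ is a sum of such loops in $B_t$: divide it into short arcs, and note that each geodesic occurs twice. So for each $n$ we can choose loops of this form in $B_{t_{n+1}}$ that give a basis of $H_{t_{n+1}}/H_{t_n}$. Let $\Lambda_n$ be their union. Altogether $b$ loops are chosen. Define
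\[
\Gamma=\bigcup_n\Big(f^{-1}(t_n)\cup(\Lambda_n\setminus B_{t_n})\Big).
\]
This is a finite union of closed sets. By \eqref{vertical} each loop contributes length at most $2r+\epsilon$. Thus, for small $\epsilon$,
\[
l(\Gamma)\leq|M|/r+b(2r+\epsilon)=2\sqrt{2b|M|}+b\epsilon\leq3\sqrt{b|M|}.
\]

A component $\Omega$ of $M\setminus\Gamma$ lies in some band $\{t_n<f<t_{n+1}\}$. As $t_{n+1}$ is not a jump, there is $t>t_{n+1}$ with $H_t=H_{t_{n+1}}$. Then $\overline\Omega\subset B_t$, and $H_t$ is spanned by the loops chosen for the indices $m\leq n$. All these loops lie in $B_{t_n}\cup\Gamma$, so they miss $\Omega$.
\end{proof}

\section{Dividing an admissible domain}\label{sec:cuts}

\begin{lemma}\label{geodesics}
Let $\Omega$ be admissible and $\epsilon>0$. There are points $x,y\in M$ and a closed set $c$ with $l(c\cap\Omega)\leq\epsilon$ such that every component of $\Omega\setminus(\gamma_x\cup\gamma_y\cup c)$ has area at most $\frac23|\Omega|$.
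\end{lemma}

\begin{proof}
Put $\mu(E)=|E\cap\Omega|/|\Omega|$. Say that a set $E\subset M$ \emph{fills} a cycle $z$ if $\spt(\partial E+z)$ misses $\Omega$. If $E$ fills $z$, so does its complement, and a sum of fillings fills the sum of the cycles. With $t$ as in the definition of admissibility, every cycle in $B_t$ has a filling.

Take a smooth triangulation of $M$, and let $K$ be the union of the closed triangles that meet $\Omega$. We take the triangulation so fine that $K\subset B_t$ and every triangle $\sigma$ has perimeter at most $\epsilon$ and $\mu(\sigma)<\frac13$. Note that $\Omega\subset K$ and that $\partial K$ misses $\Omega$. For a simplicial 1-chain $c$ in $K$, define a cycle in $B_t$ by
\[
\lambda(c)=c+\sum_{v\in\partial c}\gamma_v .
\]
The map $\lambda$ is linear, and $\lambda(c)=c$ if $c$ is a cycle.

Call $c$ \emph{short} if $\partial c$ has at most two points and $l(c\cap\Omega)\leq\epsilon$. It is enough to find a short $c$ and a filling $E$ of $\lambda(c)$ with $\frac13\leq\mu(E)\leq\frac23$. Indeed, choose $x,y$ with $\partial c\subset\{x,y\}$. By (F1), each component of $\Omega\setminus(\gamma_x\cup\gamma_y\cup c)$ then lies, up to a null set, in $E$ or in its complement.

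Suppose there is no such pair $c$, $E$. Every edge $e$ of $K$ is short, so $\lambda(e)$ has a filling $E(e)$ with $\mu(E(e))<\frac13$. Extend by linearity, setting $E(c)=\sum_{e\in c}E(e)$. Then $E(c)$ fills $\lambda(c)$. We claim that
\begin{equation}\label{small}
\mu(E(c))<\tfrac13\qquad\text{for every short cycle }c.
\end{equation}
To see this, split $c$ into edge-disjoint closed paths, and list its edges $e_1,\dots,e_m$ by walking along these paths one after another. Every partial sum $c_i=e_1+\dots+e_i$ is short. If $\mu(E(c_{i-1}))<\frac13$, then $\mu(E(c_i))<\frac23$, and our assumption forces $\mu(E(c_i))<\frac13$. So \eqref{small} follows by induction from $c_0=0$.

Let $\sigma$ be a triangle of $K$. Both $\sigma$ and $E(\partial\sigma)$ fill $\partial\sigma$, so $\mu(E(\partial\sigma)+\sigma)$ is $0$ or $1$ by (F1). The cycle $\partial\sigma$ is short, so by \eqref{small} this number is less than $\frac23$, and hence is $0$. Summing over $\sigma$ gives $\mu(E(\partial K)+K)=0$, and therefore $\mu(E(\partial K))=1$. But $\partial K$ is a short cycle, since it misses $\Omega$. This contradicts \eqref{small}.
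\end{proof}

\begin{proposition}\label{cut}
Every admissible domain $\Omega$ contains a relatively closed set $C_\Omega$ with $l(C_\Omega)\leq3\sqrt{|\Omega|}$ such that every component of $\Omega\setminus C_\Omega$ has area at most $\frac23|\Omega|$.
\end{proposition}

\begin{proof}
Put $r=\sqrt{|\Omega|/2}$, and use Lemma \ref{levels} to cut $\Omega$ along levels of $f$ spaced $r$ apart, of total length at most $|\Omega|/r$. At most one of the resulting components has area greater than $\frac23|\Omega|$. If there is such a component, it is admissible, and we cut it by Lemma \ref{geodesics}. It lies between two consecutive levels, so by \eqref{vertical} the second cut has length at most $2r+\epsilon$. The total length is at most $2\sqrt{2|\Omega|}+\epsilon$, which is less than $3\sqrt{|\Omega|}$ for small $\epsilon$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Scale $M$ to have area $1$, and put $q=\frac23$.

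\medskip
\emph{Step 1. The function $u$.}
The \emph{pieces} of generation $0$ are the components of $M\setminus\Gamma$, with $\Gamma$ from Proposition \ref{topology}. For each piece $\Omega$ of generation $j$ fix a cut $C_\Omega$ as in Proposition \ref{cut}. The components of $\Omega\setminus C_\Omega$ are the \emph{children} of $\Omega$, and are pieces of generation $j+1$. Each generation is a finite or countable family of disjoint admissible domains of total area $1$. A child has at most $q$ times the area of its parent, so pieces of generation $j$ have area at most $q^j$.

Assign to each piece $\Omega$ an open interval $I_\Omega$ of length $|\Omega|$ as follows. Lay the intervals of generation $0$ end to end in $(0,1)$, and lay the intervals of the children of $\Omega$ end to end in $I_\Omega$. Define $u_j$ almost everywhere on $M$ by letting it equal the midpoint of $I_\Omega$ on each piece $\Omega$ of generation $j$. Since $|u_{j+1}-u_j|\leq q^j$, these functions converge almost everywhere to a measurable function $u$, and $u\in\overline{I_\Omega}$ almost everywhere on each piece $\Omega$. A number $s$ lies in the closures of at most two intervals of generation $j$. Hence $|\{u=s\}|\leq2q^j$ for all $j$, and every level set of $u$ has zero area.

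\medskip
\emph{Step 2. The sweepout.}
Identify $S^k$ with the unit sphere in the space of real polynomials of degree at most $k$. For $P\in S^k$ put
\[
E_P=\{P\circ u<0\},\qquad E_{P,j}=\{P\circ u_j<0\}.
\]
By Step 1, $P\circ u\neq0$ almost everywhere. So $E_{-P}=M+E_P$, and dominated convergence shows that $E_P$ is continuous in $P$ and that $|E_{P,j}+E_P|\to0$. By Lemma \ref{criterion}, the cycles $\partial E_P$ form a $k$-sweepout.

\medskip
\emph{Step 3. The mass bound.}
Fix $P$. Call a piece $\Omega$ \emph{marked} if $I_\Omega$ contains a root of $P$, and let
\[
\Sigma_P=\Gamma\cup\bigcup_{\Omega\text{ marked}}C_\Omega .
\]
We claim that $\spt\partial E_{P,j}\subset\Sigma_P$. A point $x\notin\Sigma_P$ lies in a piece of generation $0$, and whenever it lies in a marked piece it lies in one of its children. So $x$ lies in a piece $\Omega$ that either has generation $j$, or has an earlier generation and is unmarked. In the first case $u_j$ is constant on $\Omega$. In the second case $u_j$ takes its values on $\Omega$ in the interval $I_\Omega$, where $P$ has constant sign. In both cases $E_{P,j}$ contains almost all or almost none of the open set $\Omega$, which proves the claim. By (F2) and (F3),
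\begin{equation}\label{massbound}
\mass(\partial E_P)\leq l(\Sigma_P)\leq3\sqrt b+3\sum_{\Omega\text{ marked}}\sqrt{|\Omega|}.
\end{equation}

Put $S=\sum_{i\geq0}q^{i/2}=3+\sqrt6$. The pieces whose intervals contain a given root form a nested sequence, in which the area drops by a factor of at least $1/q$ at each step. There are at most $k$ roots, so
\begin{equation}\label{smallpieces}
\sum_{\Omega\text{ marked},\ |\Omega|\leq1/k}\sqrt{|\Omega|}\ \leq\ k\cdot\frac{S}{\sqrt k}=S\sqrt k .
\end{equation}
The pieces containing a given point of $M$ form a nested sequence of the same kind. Summing over those of area greater than $1/k$, from the smallest upwards, gives
\[
\sum_{|\Omega|>1/k}\sqrt{|\Omega|}\ =\ \int_M\ \sum_{\Omega\ni x,\ |\Omega|>1/k}\frac1{\sqrt{|\Omega|}}\ dx\ \leq\ S\sqrt k .
\]
Since $6S<33$, inequality \eqref{massbound} yields $\mass(\partial E_P)\leq3\sqrt b+33\sqrt k$. Finally $b\leq2g+1\leq3\max\{k,g\}$ and $3\sqrt3+33<39$. This proves Theorem \ref{main}. \qed

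\begin{remark}
The definition of the volume spectrum in \cite{MN} also requires that a sweepout have no concentration of mass. Ours has this property. Given $\delta>0$, let $\Sigma^\delta$ be the union of $\Gamma$ and the cuts of the finitely many pieces of area greater than $\delta$. The bounds in (F2) and (F3) hold inside any open ball $B$. Arguing as for \eqref{smallpieces}, we find that the mass of $\partial E_P$ in $B$ is at most $l(B\cap\Sigma^\delta)+3kS\sqrt\delta$, for every $P$. Since $\Sigma^\delta$ has finite length, the first term tends to zero uniformly with the radius of $B$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} L. Aleksandrov and H. Djidjev, \emph{Linear algorithms for partitioning embedded graphs of bounded genus}, SIAM J. Discrete Math. 9 (1996), 129--150.

\bibitem{Almgren} F. Almgren, \emph{The homotopy groups of the integral cycle groups}, Topology 1 (1962), 257--299.

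\bibitem{BS} F. Balacheff and S. Sabourau, \emph{Diastolic and isoperimetric inequalities on surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 43 (2010), 579--605.

\bibitem{DV} H. Djidjev and S. Venkatesan, \emph{Planarization of graphs embedded on surfaces}, in Graph-Theoretic Concepts in Computer Science (WG 1995), Lecture Notes in Comput. Sci. 1017, Springer, 1995.

\bibitem{Eppstein} D. Eppstein, \emph{Dynamic generators of topologically embedded graphs}, Proc. 14th ACM--SIAM Symposium on Discrete Algorithms, 2003; arXiv:cs/0207082.

\bibitem{EW} J. Erickson and K. Whittlesey, \emph{Greedy optimal homotopy and homology generators}, Proc. 16th ACM--SIAM Symposium on Discrete Algorithms, 2005.

\bibitem{Federer} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Fleming} W. Fleming, \emph{Flat chains over a finite coefficient group}, Trans. Amer. Math. Soc. 121 (1966), 160--186.

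\bibitem{GHT} J. Gilbert, J. Hutchinson and R. Tarjan, \emph{A separator theorem for graphs of bounded genus}, J. Algorithms 5 (1984), 391--407.

\bibitem{GL} P. Glynn-Adey and Y. Liokumovich, \emph{Width, Ricci curvature, and minimal hypersurfaces}, J. Differential Geom. 105 (2017), 33--54.

\bibitem{Gromov83} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. 18 (1983), 1--147.

\bibitem{Gromov88} M. Gromov, \emph{Dimension, non-linear spectra and width}, in Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1317, Springer, 1988, 132--184.

\bibitem{Guth} L. Guth, \emph{Minimax problems related to cup powers and Steenrod squares}, Geom. Funct. Anal. 18 (2009), 1917--1987.

\bibitem{Lio14} Y. Liokumovich, \emph{Slicing a 2-sphere}, J. Topol. Anal. 6 (2014); arXiv:1401.0060.

\bibitem{Lio16} Y. Liokumovich, \emph{Families of short cycles on Riemannian surfaces}, Duke Math. J. 165 (2016), 1363--1379.

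\bibitem{LT} R. Lipton and R. Tarjan, \emph{A separator theorem for planar graphs}, SIAM J. Appl. Math. 36 (1979), 177--189.

\bibitem{MN} F. C. Marques and A. Neves, \emph{Existence of infinitely many minimal hypersurfaces in positive Ricci curvature}, Invent. Math. 209 (2017), 577--616.

\bibitem{Papasoglu} P. Papasoglu, \emph{Cheeger constants of surfaces and isoperimetric inequalities}, Trans. Amer. Math. Soc. 361 (2009), 5139--5162.

\bibitem{Wang} Z. Wang, \emph{Conformal upper bounds for the volume spectrum}, arXiv:2101.01206.

\end{thebibliography}

\end{document}
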